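\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\J}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\proofstep}[1]{\par\medskip\noindent\emph{#1}\ }
\allowdisplaybreaks[1]

\title[On the Granville--Soundararajan problem]{On the Granville--Soundararajan problem: the optimal upper bound for unsieved integers at large parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

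\begin{document}
\begin{abstract}
Let $G(w)$ be the largest asymptotic proportion of the integers up to $x$ that can survive a sieve by an arbitrary set of primes, when the expected proportion is $1/w$.
Granville and Soundararajan determined $G(w)$ for $w\le3/2$ and suggested that removing a single interval of primes is optimal for every $w$.
We prove this for all sufficiently large $w$, and show that the extremal profile is unique.
The result is an exact formula for $G(w)$ in terms of the Dickman function.
In particular, $e^\gamma/w-G(w)$ is asymptotic to $e^\gamma\log w/(w^2\log\log w)$; its order of magnitude was not previously known.
A convolution identity turns extremality into a contact condition for the sieve density.
This condition, the Volterra equation of the density and a rearrangement inequality exclude every gap but one.
We also obtain the explicit bound $G(w)\le e^\gamma/w-e^{2\gamma}/(12w^2)$ for all $w\ge1$.
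The exact formula remains open on a bounded interval of parameters.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Historical background and the Granville--Soundararajan problem}
If the multiples of a set of primes are deleted from the integers up to $x$, the expected proportion of survivors is the product of $1-1/p$ over those primes.
This prediction is accurate for small primes.
It can fail by a large factor when the primes are as large as powers of $x$, and one asks for the extreme cases.

For a multiplicative function $\xi$ with values in $[0,1]$, put
\[
\Theta(\xi,x)=\prod_{p\le x}\left(1-\dfrac1p\right)\left(1+\dfrac{\xi(p)}p+\dfrac{\xi(p^2)}{p^2}+\cdots\right).
\]
For $w\ge1$, define
\begin{equation}\label{eq:G}
G(w)=\limsup_{x\to\infty}\dfrac1x\sum_{n\le x}\xi(n),
\end{equation}
where the upper limit is taken over all such $\xi$ with $\Theta(\xi,x)=1/w+o(1)$.
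Erd\H os and Ruzsa \cite{ER1980} showed that the corresponding lower limit is positive.
Hildebrand \cite{Hildebrand1987} proved that it equals $\rho(w)$, where $\rho$ is the Dickman function; equality occurs when the largest primes are removed.

The upper limit has a different extremal structure.
Granville and Soundararajan \cite[Theorem~1]{GS2004} removed the primes in $[y,y^w]$ and counted the survivors up to $x=y^{w+\Delta}$.
This gives
\begin{equation}\label{eq:G0}
G(w)\ge G_0(w):=\max_{0\le\Delta\le w}\Phi_w(\Delta),
\end{equation}
where
\begin{equation}\label{eq:Phi}
\Phi_w(\Delta)=\rho(w+\Delta)+\int_0^\Delta\dfrac{\rho(t)}{w+\Delta-t}\dd t.
\end{equation}
They proved that equality holds in \eqref{eq:G0} for $1\le w\le3/2$.
They left the determination of $G(w)$ as an open problem and suggested that $G(w)=G_0(w)$ for every $w$ \cite[Section~1]{GS2004}.

\subsection{The upper bounds and later developments}
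Hall \cite{Hall1974} proved that $G(w)\le e^\gamma/w$, where $\gamma$ is Euler's constant.
Hildebrand \cite{Hildebrand1984} lowered this to $w^{-1}\int_0^w\rho(t)\dd t$.
The strongest earlier bound for large $w$ known to us is \cite[Theorem~2]{GS2004}:
\begin{equation}\label{eq:GSupper}
G(w)\le\dfrac{e^\gamma}w-\dfrac1{w^2\exp\bigl(c(\log w)^{2/3}(\log\log w)^{1/3}\bigr)}
\end{equation}
for a constant $c>0$.
It rests on Lipschitz estimates for mean values of multiplicative functions.
The construction \eqref{eq:G0} falls short of $e^\gamma/w$ by about $e^\gamma\log w/(w^2\log\log w)$, so even the order of the second term was left undecided.

Granville, Koukoulopoulos and Matom\"aki \cite{GKM2015}, followed by Matom\"aki and Shao \cite{MS2020}, used additive combinatorics to decide when a sieve leaves at least a constant multiple of the expected number of integers.
Their results are lower bounds and do not determine $G(w)$.
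We also use the growth of sumsets, but in the form of a rearrangement inequality.

\subsection{Main results and scope}
Our main result, Theorem~\ref{thm:main}, is that
\begin{equation}\label{eq:main-intro}
G(w)=G_0(w)\qquad\text{for all sufficiently large }w.
\end{equation}
The extremal profile is unique.
If $\Delta_w$ is defined by $\rho(\Delta_w)=e^\gamma/w$, then Corollary~\ref{cor:asymptotic} gives
\[
G(w)=\dfrac{e^\gamma}{w+\Delta_w-1+o(1)},
\qquad\Delta_w\sim\dfrac{\log w}{\log\log w}.
\]
A second result, Corollary~\ref{cor:explicit}, is an explicit bound valid for every $w\ge1$ that already improves \eqref{eq:GSupper}.

The approach is adapted from Krasniqi's work on the Alzer--Berg problem \cite[Section~6]{Krasniqi2026}.
There, a Laplace density is differentiated in its parameters by convolution identities.
At a point where it touches zero, a Volterra identity and a monotone comparison fix the sign of the derivative, and uniform tail estimates then exclude gaps in the admissible parameter set.
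The sieve density satisfies identities of the same type, with a function in place of the two parameters.
Here the contact takes place at a positive level, which arises as a Lagrange multiplier.
The Volterra identity at the contact excludes a band of primes and determines the multiplier.
A monotone comparison under the same identity excludes gaps among the small primes.
One further range of primes has to be removed by a finite perturbation.

Several ingredients are classical.
The reduction to an integral equation goes back to Wirsing \cite{Wirsing1967} and is used in the form given in \cite{GS2001,GS2004}.
The convolution expansion in Lemma~\ref{lem:density} is a normalized form of \cite[Lemma~2.5]{GS2004}.
Its interpretation by a Poisson process is standard; see \cite{ABT2003}.
Hildebrand's lower bound is an essential input.

We do not prove \eqref{eq:main-intro} for every $w$.
The argument gives a threshold $w_0$, which we have not computed, and the interval $3/2<w<w_0$ remains open.

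\subsection{Organization and notation}
We write $\one_A$ for an indicator function, $|A|$ for Lebesgue measure, and $\log^+x=\max\{\log x,0\}$.
Functions that agree almost everywhere are identified.
The Dickman function equals $1$ on $[0,1]$ and satisfies $u\rho'(u)=-\rho(u-1)$ for $u>1$.
It is positive and strictly decreasing on $[1,\infty)$, and
\begin{equation}\label{eq:rho}
-\dfrac{\rho'(u)}{\rho(u)}\sim\log u\qquad(u\to\infty);
\end{equation}
see \cite[Chapter~III.5]{Tenenbaum2015}.

Section~\ref{sec:density} introduces the density, and Section~\ref{sec:necessary} proves inequalities that hold for every sieve.
Section~\ref{sec:contact} constructs a maximizer and derives its contact condition.
Section~\ref{sec:middle} excludes primes of intermediate size, and Section~\ref{sec:gaps} excludes gaps among the small primes.
The main theorem is proved in Section~\ref{sec:optimal}.
Section~\ref{sec:comparisons} compares the bounds, and Section~\ref{sec:conjecture} states what remains open.

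\section{The sieve density}\label{sec:density}
\subsection{Normalization and the integral equation}
For a measurable $\chi:\R\to[0,1]$ that vanishes outside $(0,1]$, put
\[
\nu_\chi(\mathrm dt)=\dfrac{1-\chi(t)}t\dd t\quad(t>0),
\qquad W_\chi(y)=\exp\nu_\chi\bigl((0,y]\bigr),
\]
and write $W(\chi)=W_\chi(1)$.
Let $\X$ be the set of these functions with $W(\chi)<\infty$.
We call them \emph{profiles}: $\chi(t)$ represents the proportion of primes near $x^t$ that are kept.
Define
\begin{equation}\label{eq:sigma}
\sigma_\chi(y)=\sum_{j=0}^\infty\dfrac{(-1)^j}{j!}\nu_\chi^{*j}\bigl([0,y]\bigr),\qquad y\ge0.
\end{equation}
This function is continuous, and $\sigma_\chi(0)=1$.
We use the following two published results.

\begin{proposition}[Reduction and lower bound]\label{prop:quoted}
\leavevmode
\begin{enumerate}
\item[(i)] $G(w)$ is the supremum of $\sigma_\chi(1)$ over the profiles with $W(\chi)=w$ that equal $1$ on some interval $(0,\varepsilon]$.
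\item[(ii)] For every $\chi\in\X$ and $y\ge0$, we have $\sigma_\chi(y)\ge\rho(W_\chi(y))$.
\end{enumerate}
\end{proposition}

Part (i) is \cite[Theorem~2.2]{GS2004}, after a change of scale.
Part (ii) is Hildebrand's theorem \cite{Hildebrand1987} in the form \cite[Theorem~5]{GS2004}.
It is stated there for functions equal to $1$ near the origin.
The general case follows by applying it to $\max\{\chi,\one_{(0,\varepsilon]}\}$ and letting $\varepsilon\downarrow0$ in \eqref{eq:sigma}.

\subsection{Convolution identities}
Let $S_\chi$ be the sum of the points of a Poisson process with intensity $\chi(t)\dd t/t$.
Put
\[
f_\chi=e^{-\gamma}W(\chi)\sigma_\chi\ \text{ on }[0,\infty),\qquad f_\chi=0\ \text{ on }(-\infty,0).
\]

\begin{lemma}[Volterra and parameter identities]\label{lem:density}
The function $f_\chi$ is the probability density of $S_\chi$, and $f_\chi\le e^{-\gamma}W(\chi)$.
For $y\ge0$,
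\begin{equation}\label{eq:Volterra}
yf_\chi(y)=\int\chi(t)f_\chi(y-t)\dd t=\E\,\chi(y-S_\chi)\le1.
\end{equation}
If $\chi+\eta\in\X$ and $\mu(\mathrm dt)=\eta(t)\dd t/t$, then
\begin{equation}\label{eq:expansion}
f_{\chi+\eta}=e^{-\mu(\R)}\sum_{j=0}^\infty\dfrac{\mu^{*j}*f_\chi}{j!}.
\end{equation}
In particular,
\begin{equation}\label{eq:derivative}
\dfrac{\mathrm d}{\mathrm d\varepsilon}f_{\chi+\varepsilon\eta}(1)\Big|_{\varepsilon=0+}
=\int_0^1\bigl(f_\chi(1-t)-f_\chi(1)\bigr)\dfrac{\eta(t)}t\dd t.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:sigma}, the Laplace transform of $\sigma_\chi$ is $s^{-1}\exp(-\int e^{-st}\nu_\chi(\mathrm dt))$.
Since
\[
\int_0^1\dfrac{1-e^{-st}}t\dd t-\int_1^\infty\dfrac{e^{-st}}t\dd t=\gamma+\log s,
\]
the transform of $f_\chi$ is
\[
\exp\left(-\int_0^1(1-e^{-st})\dfrac{\chi(t)}t\dd t\right)=\E\,e^{-sS_\chi}.
\]
This identifies the density.
Differentiating in $s$ gives \eqref{eq:Volterra}, and dividing the transforms for $\chi+\eta$ and $\chi$ gives \eqref{eq:expansion}.
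Both identities hold pointwise by continuity.
The measure $\mu$ has finite total variation, so \eqref{eq:derivative} follows.

Finally, \eqref{eq:Volterra} shows that $\sigma_\chi(y)\le y^{-1}\int_0^y\sigma_\chi$.
The average on the right is therefore nonincreasing.
It tends to $1$ at the origin, so $\sigma_\chi\le1$.
\end{proof}

We will also use the integrated form of \eqref{eq:Volterra},
\begin{equation}\label{eq:sizebias}
\E\bigl[S_\chi\varphi(S_\chi)\bigr]=\int\chi(t)\,\E\,\varphi(S_\chi+t)\dd t\qquad(\varphi\ge0).
\end{equation}
In particular, $\E S_\chi=\int\chi$.

\subsection{Uniform tails and the profiles with one gap}
\begin{lemma}[Uniform tails]\label{lem:tails}
If $\chi\in\X$ vanishes outside $(0,\tau]$, then $f_\chi(y)\le W(\chi)/n!$ for $y\ge n\tau$ and $n\ge0$.
\end{lemma}
\begin{proof}
For $y\ge n\tau$ and $n\ge1$, \eqref{eq:Volterra} gives $f_\chi(y)\le n^{-1}\sup_{z\ge(n-1)\tau}f_\chi(z)$.
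The claim follows by induction.
\end{proof}

The profile $\one_{(0,a]}$ has $W=1/a$, and its density is the Dickman density
\[
d_a(y)=e^{-\gamma}a^{-1}\rho(y/a),\qquad y\ge0.
\]
For $0\le b\le1/2$ and $0<a\le1-b$, put
\[
\chi_{a,b}=\one_{(0,a]}+\one_{(1-b,1]},\qquad\text{so that}\qquad W(\chi_{a,b})=\dfrac{1-b}a.
\]
Two points in $(1-b,1]$ have sum greater than $1$.
Hence \eqref{eq:expansion} gives, for $0\le t\le b$,
\begin{equation}\label{eq:onegap}
f_{\chi_{a,b}}(1-t)=(1-b)\left(d_a(1-t)+\int_0^{b-t}\dfrac{d_a(y)}{1-t-y}\dd y\right).
\end{equation}
For $a=1/(w+\Delta)$ and $b=\Delta/(w+\Delta)$, we obtain $W(\chi_{a,b})=w$ and $\sigma_{\chi_{a,b}}(1)=\Phi_w(\Delta)$.

\section{Necessary bounds for an arbitrary profile}\label{sec:necessary}
\subsection{Two rearrangement inequalities}
For a probability density $h$ on $\R$, let $Q_h(r)=\sup_{|A|\le r}\int_Ah$.

\begin{lemma}\label{lem:rearrangement}
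\leavevmode
\begin{enumerate}
\item[(i)] If $\phi_1,\phi_2:\R\to[0,1]$ both have integral $\ell$, then
\[
\ell-\iint\phi_1(t)h(s)\phi_2(s+t)\dd s\dd t\ge\int_0^\ell\bigl(1-Q_h(2r)\bigr)\dd r.
\]
\item[(ii)] If $T_1,\dots,T_N$ are independent, with densities at most $1/\ell$, and if $|A|\le N\ell/2$, then $\Prob(T_1+\dots+T_N\notin A)\ge4^{-N}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For nonnegative functions $u_0,\dots,u_N$ on $\R$, the integral
\[
\int_{\R^N}u_1(t_1)\cdots u_N(t_N)\,u_0(t_1+\dots+t_N)\dd t
\]
does not decrease when each $u_i$ is replaced by its symmetric decreasing rearrangement $u_i^*$.
This is the inequality of Riesz \cite{Riesz1930} and Brascamp, Lieb and Luttinger \cite{BLL1974}.
A convolution of symmetric decreasing functions is again symmetric decreasing.
Therefore, if $u_i^*\le c$, the integral does not decrease when $u_i^*$ is replaced by $c$ times the indicator of a centered interval, with the same integral as $u_i^*$.

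In (i), the double integral is consequently at most
\[
\int h^*(s)(\ell-|s|)_+\dd s=\int_0^\ell Q_h(2r)\dd r.
\]
In (ii), the probability is at least $\Prob(|U_1+\dots+U_N|>N\ell/4)$, where the $U_i$ are independent and uniform on $[-\ell/2,\ell/2]$.
This event occurs whenever every $U_i$ exceeds $\ell/4$.
\end{proof}

\subsection{Bounds in terms of the deficit}
When a profile $\chi$ is fixed, we omit it from $f$, $S$ and $W$, and write
\begin{equation}\label{eq:notation}
\begin{gathered}
\psi(y)=\chi(1-y),\qquad\Lambda=1-f(1)=\E\bigl[1-\psi(S)\bigr],\\
p(y)=\int_0^y\chi,\qquad q(y)=\int_0^y\psi,\qquad L(y)=\int_y^\infty\dfrac{\chi(t)}t\dd t.
\end{gathered}
\end{equation}
The second expression for the \emph{deficit} $\Lambda$ is \eqref{eq:Volterra} at $y=1$.
More generally,
\begin{equation}\label{eq:shifted}
\E\bigl[1-\psi(S+t)\bigr]=1-(1-t)f(1-t),\qquad0\le t\le1.
\end{equation}

\begin{proposition}[Necessary bounds]\label{prop:necessary}
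For every $\chi\in\X$,
\begin{equation}\label{eq:deficit}
\Lambda\ge\dfrac{e^\gamma}{12W}.
\end{equation}
For $y>0$,
\begin{equation}\label{eq:concentration}
\E[S;S\le y]\le\sqrt{12\Lambda y},\qquad
1-e^{-L(y)}\le\Prob(S>y)\le17\sqrt{\Lambda/y}.
\end{equation}
For $0<y\le1/2$,
\begin{equation}\label{eq:qp}
q(y)\le\Lambda+p(y)+2y^2.
\end{equation}
\end{proposition}
\begin{proof}
\proofstep{An integrated concentration bound.}
Put $\ell=\int\chi=\int\psi\le1$.
Since $\psi$ vanishes on $(1,\infty)$, we have $\Prob(S>1)\le\Lambda$.
By \eqref{eq:sizebias}, $\E[S;S>2]\le\ell\,\Prob(S>1)\le\Lambda$.
Another application of \eqref{eq:sizebias} gives
\[
\ell-\iint\chi(t)f(s)\psi(s+t)\dd s\dd t=\E\bigl[S(1-\psi(S))\bigr]\le2\Lambda+\E[S;S>2]\le3\Lambda.
\]
Lemma~\ref{lem:rearrangement}(i) therefore yields
\begin{equation}\label{eq:Q}
\int_0^\ell\bigl(1-Q_f(2r)\bigr)\dd r\le3\Lambda.
\end{equation}

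\proofstep{The lower bound for the deficit.}
Because $1/t$ decreases, $\log W\ge\int_\ell^1\mathrm dt/t$.
Thus $\ell\ge1/W>e^\gamma/(2W)$.
Also $Q_f(2r)\le2re^{-\gamma}W$.
Restricting \eqref{eq:Q} to $r\le e^\gamma/(2W)$ gives $e^\gamma/(4W)\le3\Lambda$.

\proofstep{The tail of $S$.}
Let $M=\E[S;S\le y]\le\ell$.
By \eqref{eq:Volterra}, $\E[S;S\in A]\le|A|$ for every measurable $A$.
Hence $1-Q_f(2r)\ge(M-2r)/y$, and \eqref{eq:Q} gives $M^2/(4y)\le3\Lambda$.
It follows that $\Prob(y<S\le2y)\le\sqrt{24\Lambda/y}$, and we sum over dyadic intervals.
Finally, $1-e^{-L(y)}$ is the probability that some point of the process exceeds $y$.

\proofstep{The primes near the upper endpoint.}
By \eqref{eq:sizebias}, $\int_0^yzf(z)\dd z\le p(y)$.
Together with \eqref{eq:shifted}, this gives
\[
q(y)-p(y)\le\int_0^y\psi(z)\bigl(1-zf(z)\bigr)\dd z
\le\int_{1-y}^1\dfrac{\chi(t)}t\,\E\bigl[1-\psi(S+t)\bigr]\dd t.
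\]
Let $N$ be the number of points in $(1-y,1]$.
By the Mecke equation for a Poisson process \cite[Theorem~4.1]{LP2018}, the last integral equals $\E[N(1-\psi(S))]$.
This is at most
\[
\Lambda+\E(N-1)_+\le\Lambda+\tfrac12(\E N)^2,
\]
and $\E N\le-\log(1-y)\le2y$.
\end{proof}

Proposition~\ref{prop:quoted}(i) and \eqref{eq:deficit} have the following consequence.

\begin{corollary}[An explicit upper bound]\label{cor:explicit}
For every $w\ge1$,
\[
G(w)\le\dfrac{e^\gamma}w-\dfrac{e^{2\gamma}}{12w^2}.
\]
\end{corollary}

\section{A penalized problem and its contact condition}\label{sec:contact}
From now on $w$ is large, and all asymptotic notation refers to $w\to\infty$.
Put
\begin{equation}\label{eq:scales}
\Delta_0=\dfrac{\log w}{\log\log w},\qquad\delta=\dfrac{\Delta_0}w,\qquad
\tau=\dfrac\delta{10},\qquad X=\dfrac{(\log w)^4}w.
\end{equation}
By \eqref{eq:rho}, for each fixed $\theta>0$,
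\begin{equation}\label{eq:rho-scale}
\rho\bigl((\theta+o(1))\Delta_0\bigr)=w^{-\theta+o(1)},\qquad
\int_{\theta\Delta_0}^\infty\rho(t)\dd t=w^{-\theta+o(1)}.
\end{equation}
We replace the constraint $W(\chi)=w$ by a penalty, and maximize
\begin{equation}\label{eq:J}
\J(\chi)=f_\chi(1)-2\delta\log^+\dfrac{W(\chi)}w,\qquad\chi\in\X.
\end{equation}
This permits perturbations that change $W$, and it bounds the multiplier in advance.
We will prove at the end that every maximizer has $W=w$.

\subsection{Existence of a maximizer}
\begin{lemma}\label{lem:existence}
The functional $\J$ attains its maximum on $\X$.
Every maximizer satisfies
\begin{equation}\label{eq:apriori}
\Lambda+2\delta\log^+\dfrac Ww\le(1+o(1))\delta,\qquad\dfrac w{\log w}\le W\le2w.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\theta>1$ and take $\Delta=\theta\Delta_0$.
The corresponding profile with one gap has $W=w$.
Its value is
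\[
e^{-\gamma}w\Phi_w(\Delta)\ge\dfrac w{w+\Delta}\left(1-e^{-\gamma}\int_\Delta^\infty\rho(t)\dd t\right)\ge1-\theta\delta-o(\delta).
\]
Hence $\sup\J\ge1-(1+o(1))\delta$.
Since $f_\chi(1)\le1$, there is a maximizing sequence $\chi_n$ with $W(\chi_n)\le2w$.

Pass to a subsequence along which the measures $\nu_{\chi_n}$, restricted to $[0,1]$, converge weakly.
They are bounded above by $\mathrm dt/t$.
The limit is therefore the sum of an atom of mass $c\ge0$ at the origin and the restriction of $\nu_\chi$, for some $\chi\in\X$.
Its $j$-fold product gives no mass to the hyperplane $t_1+\dots+t_j=1$.
Termwise passage to the limit in \eqref{eq:sigma} gives
\[
\sigma_{\chi_n}(1)\to e^{-c}\sigma_\chi(1),\qquad W(\chi_n)\to e^cW(\chi).
\]
Thus $f_{\chi_n}(1)\to f_\chi(1)$, and the penalty of $\chi$ is at most the limit of the penalties.
So $\chi$ is a maximizer.

The first inequality in \eqref{eq:apriori} restates the lower bound for $\sup\J$.
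It implies $W\le2w$.
Combined with \eqref{eq:deficit}, it also implies $W\ge w/\log w$.
\end{proof}

In the rest of this section, and in Sections~\ref{sec:middle} and~\ref{sec:gaps}, $\chi$ is an arbitrary maximizer.
All estimates are uniform in its choice.
From \eqref{eq:concentration} and \eqref{eq:apriori},
\begin{equation}\label{eq:LX}
\Prob(S>X)=o(1),\qquad L(X)=O\bigl(\sqrt{\delta/X}\bigr)=o(1/\Delta_0).
\end{equation}

\subsection{The contact level}
\begin{lemma}[Contact condition]\label{lem:contact}
There is a number $\lambda\in[0,2\delta]$ such that, with $k=f(1)-\lambda$, for almost every $t\in(0,1)$,
\begin{equation}\label{eq:contact}
\chi(t)=1\ \text{ if }f(1-t)>k,\qquad\chi(t)=0\ \text{ if }f(1-t)<k.
\end{equation}
Moreover, $\lambda=0$ if $W<w$, and $\lambda=2\delta$ if $W>w$.
In all cases, $1-4\delta\le k\le1$.
\end{lemma}
\begin{proof}
Let $\lambda_-\le\lambda_+$ be the left and right derivatives of $x\mapsto2\delta(x-\log w)_+$ at $\log W$.
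Let $k_1$ be the essential supremum of $f(1-t)$ on $\{t\in(0,1):\chi(t)<1\}$.
Let $k_2$ be its essential infimum on $\{t:\chi(t)>0\}$.
Both sets have positive measure.

Replacing $\chi$ by $\chi+\varepsilon\eta$ changes $\log W$ by $-\varepsilon\int\eta(t)\dd t/t$.
Apply \eqref{eq:derivative} with $\eta=(1-\chi)\one_B$ and with $\eta=-\chi\one_{B'}$, where $B,B'\subset(0,1)$ are bounded away from zero.
Maximality gives
\[
k_1\le f(1)-\lambda_-,\qquad f(1)-\lambda_+\le k_2.
\]
A positive combination of the two variations that preserves $W$ gives $k_1\le k_2$.
The intervals $[k_1,k_2]$ and $[f(1)-\lambda_+,f(1)-\lambda_-]$ therefore meet, and we take $k$ in their intersection.
The bounds for $k$ follow from \eqref{eq:apriori}.
\end{proof}

\section{Exclusion of intermediate primes}\label{sec:middle}
\subsection{The size of the profile near the two endpoints}
\begin{lemma}\label{lem:sparse}
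We have $p(2X)=o(\delta)$.
\end{lemma}
\begin{proof}
Suppose that $p(2X)\ge\varepsilon\delta$, where $\varepsilon>0$ is fixed.
We derive a contradiction for large $w$.

\proofstep{Choice of a scale.}
For $y\ge X$, \eqref{eq:sizebias} and \eqref{eq:LX} give
\[
\E[S;S\le2y]\ge p(y)\Prob(S\le y)\ge p(y)/2.
\]
Thus $p(y)=O(\sqrt{\delta y})$ by \eqref{eq:concentration}.
Let $Y$ maximize $p(y)y^{-3/4}$ on $[2X,\infty)$, and put $\ell=p(Y)\ge\varepsilon\delta$.
Comparison with $y=2X$ shows that $Y=O_\varepsilon(X^3/\delta^2)$.
In particular,
\[
Y=w^{-1+o(1)},\qquad w^{-o(1)}\le\ell/Y\le1.
\]
Choose $N=N(\varepsilon)$ with $2/\varepsilon+(N+1)^{3/4}\le N/4$.
By \eqref{eq:qp} and the choice of $Y$,
\[
q\bigl((N+1)Y\bigr)\le2\delta+(N+1)^{3/4}\ell\le N\ell/4.
\]
The set $A=\{y\in[0,(N+1)Y]:\psi(y)\ge1/2\}$ therefore has measure at most $N\ell/2$.

\proofstep{Sums of $N$ points.}
Split the Poisson process into two independent processes, the first with intensity $Y^{-1}\chi(t)\one_{(0,Y]}(t)\dd t$.
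This is possible because $1/Y\le1/t$ on $(0,Y]$.
The second process has sum at most $Y$ with probability at least $1/2$.
The first has exactly $N$ points with probability at least $e^{-1}(\ell/Y)^N/N!$.
Given this event, those points are independent, with density at most $1/\ell$.

On the intersection of the two events, $S\le(N+1)Y$.
By Lemma~\ref{lem:rearrangement}(ii), the conditional probability that $S\notin A$ is at least $4^{-N}$.
Consequently,
\[
\Lambda=\E\bigl[1-\psi(S)\bigr]\ge\dfrac1{4e\,N!}\left(\dfrac\ell{4Y}\right)^N\ge w^{-o(1)}.
\]
This contradicts \eqref{eq:apriori}.
\end{proof}

\begin{proposition}[The first-order shape]\label{prop:shape}
We have
\begin{equation}\label{eq:shape}
W\sim w,\qquad\Lambda\sim\delta,\qquad q(X)\sim q(2X)\sim\delta.
\end{equation}
On $[0,0.99\delta]$, we have $f\ge w^{1/300}$, and $\psi=1$ almost everywhere.
\end{proposition}
\begin{proof}
Fix $\theta\in(0,1)$ and put $y_\theta=\theta\Delta_0/W$.
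By \eqref{eq:apriori}, $\theta\delta/2\le y_\theta\le X$.
Lemma~\ref{lem:sparse} and \eqref{eq:LX} give
\[
L(y_\theta)\le p(X)/y_\theta+L(X)=o(1).
\]
Hence $W_\chi(y_\theta)=Wy_\theta e^{L(y_\theta)}\sim\theta\Delta_0$.
Since $W_\chi(y)$ is nondecreasing, Proposition~\ref{prop:quoted}(ii) and \eqref{eq:rho-scale} yield
\begin{equation}\label{eq:f-large}
f(y)\ge w^{1-\theta+o(1)}>k,\qquad0\le y\le y_\theta.
\end{equation}
The contact condition forces $\psi=1$ almost everywhere on this interval.
By \eqref{eq:qp} and Lemma~\ref{lem:sparse},
\[
\theta\delta w/W\le q(X)\le q(2X)\le\Lambda+o(\delta).
\]
As $\theta<1$ is arbitrary, \eqref{eq:apriori} now gives
\[
\dfrac wW+2\log^+\dfrac Ww\le1+o(1).
\]
The function $x\mapsto1/x+2\log^+x$ decreases to $1$ on $(0,1]$ and increases on $[1,\infty)$.
Thus $W\sim w$, and the rest of \eqref{eq:shape} follows.
The last assertion is \eqref{eq:f-large} with $\theta=0.995$.
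\end{proof}

\subsection{Exclusion of a band by the contact condition}
\begin{proposition}\label{prop:band}
We have $\chi=0$ almost everywhere on $[\tau,X]$.
\end{proposition}
\begin{proof}
Otherwise, Lemma~\ref{lem:contact} provides $t\in[\tau,X]$ with $f(1-t)\ge k$.
At this point the Volterra identity \eqref{eq:shifted} gives
\[
\int_0^\infty f(y)\bigl(1-\psi(y+t)\bigr)\dd y\le1-(1-t)k\le t+4\delta\le2X.
\]
Using the lower bound for $f$ in Proposition~\ref{prop:shape}, we obtain
\[
\int_t^{t+0.99\delta}\bigl(1-\psi(y)\bigr)\dd y\le2Xw^{-1/300}=o(\delta).
\]
We also know that $\psi=1$ on $[0,0.99\delta]$.
The union of the two intervals lies in $[0,2X]$ and has length at least $1.09\delta$.
Hence $q(2X)\ge(1.09-o(1))\delta$, contrary to \eqref{eq:shape}.
\end{proof}

We may therefore write $\chi=\chi_0+\chi_1+\chi_2$, where the three terms are the restrictions of $\chi$ to $(0,\tau]$, $(X,1-X]$ and $(1-X,1]$.
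Put
\[
g=f_{\chi_0},\qquad a=\dfrac1{W(\chi_0)},\qquad L_i=\int\dfrac{\chi_i(t)}t\dd t\quad(i=1,2).
\]
Since $W(\chi_0)=We^{L(X)}$, we have $a\sim1/w$.
Lemmas~\ref{lem:density} and~\ref{lem:tails} give
\begin{equation}\label{eq:g-bounds}
g\le w\ \text{ on }\R,\qquad g\le w^{-10}\ \text{ on }[X,\infty).
\end{equation}

\subsection{Removal of the middle range}
\begin{proposition}\label{prop:middle}
We have $\chi_1=0$ almost everywhere.
\end{proposition}
\begin{proof}
Put $\ell=\int\chi_1$ and $\widehat\chi=\chi_0+\chi_2$.
We show that $\J(\widehat\chi)>\J(\chi)$ if $\ell>0$.

\proofstep{The contribution of the middle points.}
The sum of the points with intensity $\chi_1(t)\dd t/t$ has an atom of mass $e^{-L_1}$ at zero.
The rest of its law has a density $\omega$, of mass $1-e^{-L_1}\le L_1$.
This density vanishes on $[0,X]$, and
\begin{equation}\label{eq:omega}
z\omega(z)=e^{-L_1}\chi_1(z)+(\chi_1*\omega)(z)
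\end{equation}
almost everywhere, by the argument that gave \eqref{eq:Volterra}.
On $[0,1-X]$ we have $f_{\widehat\chi}=e^{-L_2}g\le g$.
Therefore
\[
f(1)\le e^{-L_1}f_{\widehat\chi}(1)+\int_0^{1-X}\omega(1-y)g(y)\dd y.
\]
By \eqref{eq:g-bounds}, the range $y\ge X$ contributes at most $w^{-10}L_1$.
For $y<X$, we have $\chi_1(1-y)=0$.
Since $\chi_1*\omega\le L_1$, identity \eqref{eq:omega} gives
\[
\omega(1-y)\le(\chi_1*\omega)(1-y)+2yL_1.
\]
Also $\int yg(y)\dd y=p(\tau)\le\delta$.
It follows that
\begin{equation}\label{eq:middle-upper}
f(1)\le e^{-L_1}f_{\widehat\chi}(1)+(\omega*\chi_1*g)(1)+3\delta L_1.
\end{equation}

\proofstep{The loss from convolution.}
We have $\chi_1*g\le1$, and $\omega\ge e^{-L_1}\chi_1$ by \eqref{eq:omega}.
Hence
\[
\begin{aligned}
1-e^{-L_1}-(\omega*\chi_1*g)(1)&=\int\omega(z)\bigl[1-(\chi_1*g)(1-z)\bigr]\dd z\\
&\ge e^{-L_1}\bigl[\ell-(\chi_1*\chi_1*g)(1)\bigr].
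\end{aligned}
\]
Apply Lemma~\ref{lem:rearrangement}(i) with $\phi_1=\chi_1$, $\phi_2(y)=\chi_1(1-y)$ and $h=g\le w$.
The last bracket is at least
\[
\int_0^\ell(1-2rw)_+\dd r\ge\beta:=\tfrac14\min\{\ell,1/w\}.
\]
Substitution in \eqref{eq:middle-upper}, with $L_1=o(1)$ and $\Lambda\sim\delta$, yields
\[
1-f_{\widehat\chi}(1)+\beta\le e^{L_1}(\Lambda+3\delta L_1)\le\Lambda+6\delta L_1.
\]

\proofstep{Comparison with the penalty.}
Since $W(\widehat\chi)=We^{L_1}$, the penalty increases by at most $2\delta L_1$.
Thus
\[
\J(\widehat\chi)\ge\J(\chi)+\beta-8\delta L_1.
\]
On the one hand, $\delta L_1\le\delta\ell/X=o(\ell)$.
On the other, $\delta L_1=o(1/w)$ by \eqref{eq:LX}.
So $8\delta L_1<\beta$ whenever $\ell>0$, which contradicts maximality.
\end{proof}

\section{Comparison with the Dickman density and exclusion of gaps}\label{sec:gaps}
We now have $\chi=\chi_0+\chi_2$, and \eqref{eq:expansion} gives
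\begin{equation}\label{eq:F}
f(1)=e^{-L_2}F,\qquad F=g(1)+\int_0^X\dfrac{\psi(y)g(y)}{1-y}\dd y.
\end{equation}
We compare $\chi_0$ with $\one_{(0,a]}$, which has the same value of $W$.
Write $d=d_a$ and
\[
\mu(\mathrm dt)=\bigl(\chi_0(t)-\one_{(0,a]}(t)\bigr)\dfrac{\mathrm dt}t,\qquad m=p(\tau)-a.
\]
The signed measure $\mu$ has total mass zero.
It is nonpositive on $(0,a]$ and nonnegative on $(a,\tau]$.
Therefore
\begin{equation}\label{eq:m}
m=\int(t-a)\,\mu(\mathrm dt)=\int|t-a|\,|\mu|(\mathrm dt).
\end{equation}
In particular, $m\ge0$, with equality only if $\chi_0=\one_{(0,a]}$.
Lemma~\ref{lem:sparse} gives $m=o(\delta)$.

\subsection{A quantitative comparison of the tails}
\begin{lemma}[Displacement of the tail]\label{lem:shift}
We have $g(y)\ge d(\max\{y,\tau\})$ for $y\ge0$, and
\begin{equation}\label{eq:shift}
g(y)\ge d(y-3m)\qquad\text{for }y\ge5\tau.
\end{equation}
\end{lemma}
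\begin{proof}
For $y\ge\tau$, we have $W_{\chi_0}(y)=y/a$.
For $y\le\tau$, we have $W_{\chi_0}(y)\le\tau/a$.
The first assertion therefore follows from Proposition~\ref{prop:quoted}(ii).

We prove by induction on $j=0,\dots,4$ that
\[
g(y)\ge d\bigl(y-\tfrac34jm\bigr)\qquad\text{for }y\ge(j+1)\tau.
\]
The case $j=0$ has just been shown.
Suppose that the claim holds for some $j\le3$, and let $y\ge(j+2)\tau$.
Put $s=\frac34jm$ and $z=y-s-\frac34m$.
The function $t\mapsto d(y-s-t)$ is nondecreasing on $[0,\tau]$.
Since $0\le\chi_0\le1$ and $\int\chi_0=a+m$, the Volterra identity gives
\[
\begin{aligned}
yg(y)&\ge\int\chi_0(t)\,d(y-s-t)\dd t\ge\int_0^{a+m}d(y-s-t)\dd t\\
&\ge\int_0^{a+m/4}d(z-t)\dd t\ge\left(1+\dfrac m{4a}\right)\int_0^ad(z-t)\dd t.
\end{aligned}
\]
The last integral equals $z\,d(z)$, by the Volterra identity for $d$.
For large $w$, we have $z\ge\tau\ge12a$, so
\[
\left(1+\dfrac m{4a}\right)z\ge z+3m\ge y.
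\]
Thus $g(y)\ge d(z)$, as required.
\end{proof}

The next lemma bounds what can be gained by moving the small primes upwards.

\begin{lemma}\label{lem:gain}
With $h=g-d$,
\begin{equation}\label{eq:gain}
h(1)+\int_0^X\dfrac{h(y)}{1-y}\dd y\le(1+o(1))m.
\end{equation}
\end{lemma}
\begin{proof}
Subtracting the Volterra identities for $g$ and $d$ at $1$ gives
\[
h(1)=\int\chi_0(t)h(1-t)\dd t+\int t\,d(1-t)\,\mu(\mathrm dt).
\]
Since $h\ge0$ on $[\tau,\infty)$, the first integral is at most $\int_X^\infty h$.
The function $t\,d(1-t)$ has Lipschitz constant $o(1)$ on $[0,\tau]$, because $d'(y)=-d(y-a)/y$ for $y>a$ and $d(1/2)=o(1)$.
By \eqref{eq:m} and $\mu(\R)=0$, the second integral is at most $o(1)m$.

Put $\vartheta(y)=(1-\min\{y,X\})^{-1}\ge1$.
The left side of \eqref{eq:gain} is consequently at most $\int h\vartheta+o(1)m$.
The positive and negative parts of $\mu$ have equal mass.
We can therefore couple the two Poisson processes so that they share their common part, and each remaining point of the Dickman process in $(0,a]$ is replaced by a point in $(a,\tau]$.
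The resulting sums satisfy $S_{\chi_0}\ge S_{\one_{(0,a]}}$, and their expectations differ by $m$.
Since $\vartheta$ has Lipschitz constant $(1-X)^{-2}$, we obtain $\int h\vartheta\le(1-X)^{-2}m$.
\end{proof}

\subsection{Every maximizer has one gap}
\begin{proposition}[Exclusion of gaps]\label{prop:onegap}
Define $b$ by $-\log(1-b)=L_2$.
Then $\chi=\chi_{a,b}$ and $b\sim\delta$.
Moreover,
\begin{equation}\label{eq:two-contacts}
f(b)=f(1-a)=k.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:shape}, $L_2=\int_0^X\psi(y)(1-y)^{-1}\dd y\sim\delta$, so $b\sim\delta$.

\proofstep{The comparison profile.}
Let $c$ satisfy $d(c)=1/2$.
By \eqref{eq:rho-scale}, $c\sim\delta$.
Put
\[
b_1=\min\{b,c\},\qquad\kappa=d(b_1)\ge\tfrac12,\qquad r=L_2+\log(1-b_1)\ge0.
\]
Then $b_1\ge5\tau$ and $r=o(1)$.
If $r>0$, then $\kappa=1/2$; hence $\kappa r=r/2$ in every case.
The profile $\widetilde\chi=\chi_{a,b_1}$ has $W(\widetilde\chi)=We^r$.
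By \eqref{eq:onegap}, its density at $1$ is $e^{r-L_2}\widetilde F$, where
\[
\widetilde F=d(1)+\kappa(L_2-r)+\int_0^X\dfrac{(d(y)-\kappa)_+}{1-y}\dd y.
\]
Since $0\le\psi\le1$, formula \eqref{eq:F} gives
\[
F\le g(1)+\kappa L_2+\int_0^X\dfrac{(g(y)-\kappa)_+}{1-y}\dd y.
\]
Using $(u-\kappa)_+=u-\min\{u,\kappa\}$ and Lemma~\ref{lem:gain}, we find
\begin{equation}\label{eq:F-difference}
\widetilde F-F+\dfrac r2\ge\int_0^X\dfrac{\min\{g(y),\kappa\}-\min\{d(y),\kappa\}}{1-y}\dd y-(1+o(1))m.
\end{equation}

\proofstep{The gain from the displaced tail.}
By Lemma~\ref{lem:shift}, the integrand in \eqref{eq:F-difference} vanishes on $[0,b_1]$.
On $[b_1,X]$, its numerator is at least $\min\{d(y-3m),\kappa\}-d(y)\ge0$.
The integral is therefore at least
\[
\int_{b_1}^X\bigl(\min\{d(y-3m),\kappa\}-d(y)\bigr)\dd y
=3\kappa m-\int_{X-3m}^Xd(y)\dd y\ge\left(\dfrac32-o(1)\right)m.
\]
Thus $\widetilde F\ge F-r/2+m/3$.
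Since $f(1)\to1$ and $L_2\to0$,
\[
f_{\widetilde\chi}(1)\ge e^r\left(f(1)-\dfrac r2\right)+\dfrac m4\ge f(1)+\dfrac r3+\dfrac m4.
\]
The penalty increases by at most $2\delta r$.
Maximality forces $r=m=0$, and hence $\chi_0=\one_{(0,a]}$.

\proofstep{The large primes.}
We now have $f=e^{-L_2}d$ on $[0,X]$.
This function exceeds $k$ on $[0,a]$ and is strictly decreasing on $[a,X]$.
By \eqref{eq:contact}, the restriction of $\psi$ to $[0,X]$ is the indicator of an initial interval.
The definition of $b$ identifies this interval as $[0,b]$.
Finally, $\chi$ changes value at $a$ and at $1-b$, so \eqref{eq:contact} and the continuity of $f$ give \eqref{eq:two-contacts}.
\end{proof}

\section{The optimal upper bound}\label{sec:optimal}
It remains to show that the penalty enforces the original constraint.
We do so by evaluating the multiplier at the two contact points.

\begin{theorem}[The exact value for large parameters]\label{thm:main}
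There is a constant $w_0$ such that, for every $w\ge w_0$,
\begin{equation}\label{eq:main}
G(w)=\max_{0\le\Delta\le w}\left(\rho(w+\Delta)+\int_0^\Delta\dfrac{\rho(t)}{w+\Delta-t}\dd t\right).
\end{equation}
Every $\chi\in\X$ with $W(\chi)=w$ satisfies $\sigma_\chi(1)\le G(w)$.
Equality holds if and only if $\chi=\chi_{a,b}$, where
\[
a=\dfrac1{w+\Delta},\qquad b=\dfrac\Delta{w+\Delta},
\]
and $\Delta$ attains the maximum in \eqref{eq:main}.
\end{theorem}
\begin{proof}
Let $\chi$ maximize $\J$.
By Proposition~\ref{prop:onegap}, $\chi=\chi_{a,b}$ with $a\sim1/w$ and $b\sim\delta$.

\proofstep{The multiplier.}
By \eqref{eq:two-contacts}, $\lambda=f(1)-f(1-a)$.
Formula \eqref{eq:onegap} gives
\[
\begin{aligned}
\dfrac\lambda{1-b}={}&\int_{b-a}^b\dfrac{d_a(y)}{1-y}\dd y
-\int_0^{b-a}\dfrac{a\,d_a(y)}{(1-y)(1-a-y)}\dd y\\
&+d_a(1)-d_a(1-a).
\end{aligned}
\]
The terms after the first integral are $O(a)=o(\delta)$.
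At the contact point $b$, we have
\begin{equation}\label{eq:d-contact}
d_a(b)=\dfrac k{1-b}=1+o(1).
\end{equation}
The Volterra identity at this point gives
\[
\int_{b-a}^bd_a(y)\dd y=b\,d_a(b)\sim\delta.
\]
Hence $\lambda\sim\delta$.
In particular, $0<\lambda<2\delta$, and Lemma~\ref{lem:contact} shows that $W(\chi)=w$.

\proofstep{Return to the constrained problem.}
Since $W(\chi)=(1-b)/a$, the parameters have the stated form, with $\Delta=b/a\sim\Delta_0$.
If $\chi'\in\X$ and $W(\chi')=w$, then
\[
e^{-\gamma}w\,\sigma_{\chi'}(1)=\J(\chi')\le\J(\chi)=e^{-\gamma}w\,\Phi_w(\Delta).
\]
Taking for $\chi'$ the other profiles with one gap shows that $\Delta$ maximizes $\Phi_w$ on $[0,w]$.
Proposition~\ref{prop:quoted}(i) then gives \eqref{eq:main}.
If equality holds for $\chi'$, then $\chi'$ also maximizes $\J$, so it has the same form.
The converse is immediate.
\end{proof}

\begin{corollary}[Uniqueness and asymptotics]\label{cor:asymptotic}
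Let $\Delta_w>1$ be defined by $\rho(\Delta_w)=e^\gamma/w$.
For large $w$, the maximum in \eqref{eq:main} is attained at exactly one point, and this point is $\Delta_w+o(1)$.
Moreover,
\begin{equation}\label{eq:asymptotic}
G(w)=\dfrac{e^\gamma}{w+\Delta_w-1+o(1)}
=\dfrac{e^\gamma}w-\dfrac{(e^\gamma+o(1))\log w}{w^2\log\log w}.
\end{equation}
\end{corollary}
\begin{proof}
Every maximizing $\Delta$ corresponds to a maximizer of $\J$.
By \eqref{eq:d-contact}, $\rho(\Delta)\sim e^\gamma/w$.
Hence $\Delta=\Delta_w+o(1)$ by \eqref{eq:rho}, and $\Delta_w\sim\Delta_0$ by \eqref{eq:rho-scale}.

For $|\Delta-\Delta_w|\le1$, direct differentiation gives
\[
\Phi_w''(\Delta)=\dfrac{\rho'(\Delta)}w-\dfrac{\rho(\Delta)}{w^2}+O(w^{-3}).
\]
On this interval $-\rho'(\Delta)=w^{-1+o(1)}$, so $\Phi_w$ is strictly concave there.
This proves uniqueness.

The density $d_1$ has mass one and mean one.
Thus $\int_0^\infty\rho(t)\dd t=\int_0^\infty t\rho(t)\dd t=e^\gamma$.
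At the maximizing point, \eqref{eq:rho} gives $\int_\Delta^\infty\rho(t)\dd t=o(\rho(\Delta))=o(1/w)$.
Therefore
\[
(w+\Delta)\Phi_w(\Delta)=\int_0^\Delta\rho(t)\left(1+\dfrac t{w+\Delta-t}\right)\dd t+o(1/w)
=e^\gamma\left(1+\dfrac{1+o(1)}w\right),
\]
and \eqref{eq:asymptotic} follows.
\end{proof}

\section{Bounds and examples}\label{sec:comparisons}
\subsection{Earlier bounds and the exact second term}
Table~\ref{tab:bounds} lists estimates for $e^\gamma/w-G(w)$.
The fourth line requires only Sections~\ref{sec:density} and~\ref{sec:necessary}.
The last line shows that the construction of Granville and Soundararajan gives the true second term.

\begin{table}[htbp]
\centering
\caption{Estimates for $e^\gamma/w-G(w)$.}\label{tab:bounds}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}lll@{}}
\toprule
Source & Estimate & Range\\
\midrule
\cite{Hall1974} & $\ge0$ & $w\ge1$\\
\cite{Hildebrand1984} & $\ge w^{-1}\int_w^\infty\rho(t)\dd t$ & $w\ge1$\\
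\cite{GS2004} & $\ge w^{-2}\exp\bigl(-c(\log w)^{2/3}(\log\log w)^{1/3}\bigr)$ & large $w$\\
Corollary~\ref{cor:explicit} & $\ge e^{2\gamma}/(12w^2)$ & $w\ge1$\\
Corollary~\ref{cor:asymptotic} & $\sim e^\gamma\log w/(w^2\log\log w)$ & $w\to\infty$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Sieving by a set of primes}
Fix $w\ge w_0$.
For each $x$, let $\mathcal E_x$ be a set of primes up to $x$ with
\[
\prod_{p\in\mathcal E_x}\left(1-\dfrac1p\right)=\dfrac1w+o(1)\qquad(x\to\infty).
\]
Apply Theorem~\ref{thm:main} to the indicator function of the integers with no prime factor in $\mathcal E_x$.
At most $(G_0(w)+o(1))x$ such integers lie below $x$.
By \cite[Theorem~1]{GS2004}, this bound is attained when $\mathcal E_x$ consists of the primes in
\[
\bigl[x^{1/(w+\Delta)},\,x^{w/(w+\Delta)}\bigr],
\]
where $\Delta$ is the maximizing point in Corollary~\ref{cor:asymptotic}.
In these statements $w$ is fixed; no uniformity in $w$ as $x\to\infty$ is asserted.

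\section{The remaining range and further problems}\label{sec:conjecture}
After \cite[Theorem~3]{GS2004} and Theorem~\ref{thm:main}, the question of Granville and Soundararajan is confined to a bounded interval.

\begin{conjecture}[Granville and Soundararajan]\label{conj:all}
The identity $G(w)=G_0(w)$ also holds for $3/2<w<w_0$.
\end{conjecture}

Our proof does not reach this interval.
It depends on the separation of the scales $1/w$, $\delta$, $X$ and $1$, and the ratio of the first two grows only like $\log w/\log\log w$.
The following questions are suggested by the argument.
\begin{enumerate}
\item Find an explicit value of $w_0$.
To be useful for a validated computation on the remaining interval, it would require much sharper forms of Lemma~\ref{lem:sparse} and Proposition~\ref{prop:band}.
\item Decide whether every local maximizer of $\sigma_\chi(1)$ under the constraint $W(\chi)=w>3/2$ has one gap.
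Our proof uses global maximality, in particular in Proposition~\ref{prop:middle}.
\item Determine how fast $w$ may grow with $x$ if the second term in \eqref{eq:asymptotic} is to remain valid for the integers up to $x$.
\end{enumerate}

\end{document}
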